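\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\act}{\curvearrowright}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fR}{\mathfrak R}
\newcommand{\Ga}{\Gamma}
\newcommand{\ov}{\overline}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Leaf}{Leaf}
\newcommand{\claim}[1]{\par\vspace{2mm}\noindent\textit{#1}\par\vspace{1mm}}

\begin{document}

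\title[Rigidity of FS groups]{A short proof of McCleary--Rubin rigidity for forest-skein groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brothier and Seelig showed that the three groups of an Ore forest-skein category with faithful canonical action determine their actions on a line, a circle, and a profinite space, and that their derived subgroups do too. We give a short, self-contained proof. Rigidity comes from one explicit commutator and one $3$-cycle. Only one of the three reconstruction theorems originally used is needed, and we prove it directly, without ultrafilters.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this article is to derive the rigidity theorem of Brothier and Seelig \cite{BS} from the definitions. \textit{We assume only the construction of the groups and of their canonical action, both recalled below, and textbook topology.}

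\subsection*{Forest-skein groups}
A forest-skein (FS) category $\cF$ consists of coloured binary forests modulo relations between trees; \cite{Brothier22}. If $\cF$ is Ore, then pairs of trees form groups $G^F\subset G^T\subset G^V$ generalising Thompson's groups. They have a \emph{canonical action} on a totally ordered profinite space $\fR^V=\fC$. Closing the jumps of $\fC$ gives a line $\fR^F$ and a circle $\fR^T$, on which $G^F$ and $G^T$ act, respectively. We write $G^0$ for the group of elements of $G^F$ that are trivial near both ends of $\fC$, and $D(\Ga)$ for the derived subgroup of $\Ga$.

\subsection*{McCleary--Rubin rigidity of FS groups}
A \emph{rigid} action can be recovered from the abstract group. There are three versions, called T-, O-, and C-rigidity (definition \ref{def:rigid}). They recover a topology, an order, and a cyclic order, the last two up to reversal. Here is the first main theorem of \cite{BS}, in the sharper form given in Section~2 of that article.

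\begin{mainthm}[Brothier--Seelig; Theorem \ref{theo:rigid} and section \ref{sec:invariants}]\label{main}
Let $\cF$ be an Ore FS category whose canonical action is faithful.
\begin{enumerate}
\item The action $D(G^0)\act\fR^F$ is O-rigid, $D(G^T)\act\fR^T$ is C-rigid, and $D(G^V)\act\fR^V$ is T-rigid. The same holds for every larger subgroup of the corresponding $G^X$, in particular for $D(G^X)$ and $G^X$.
\item If $\cF$ is countable, then $\fR^F,\fR^T,\fR^V$ are homeomorphic to $(0,1)$, the circle, and the Cantor space, respectively.
\item If $G^X$ is isomorphic to an FS group $H^Y$, then $X=Y$.
\end{enumerate}
\end{mainthm}

In \cite{BS} this theorem is then applied to classify explicit examples. We do not revisit that application.

\subsection*{Comparison with earlier work}
The proof in \cite{BS} invokes a different reconstruction theorem for each type: those of McCleary \cite{McCleary78}, McCleary--Rubin \cite{MR05}, and Rubin \cite{Rubin89}. Their hypotheses are checked with the help of Proposition~3.4 and the proof of Theorem~3.5 in the earlier article \cite{BS-III} on simplicity. We use none of these results. There are three simplifications.

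First, a single commutator sends any chain of breakpoints to any other while staying inside a prescribed interval (proposition \ref{prop:key}). This settles the $F$-case and, after rotating, the $T$-case. The $V$-case needs only a $3$-cycle of leaves. The ingredients are classical: leaves are counted as for Thompson's group $F$ \cite{CFP96}, and the commutator is the displacement trick familiar from the simplicity proofs of Higman and Epstein.

Second, this control of supports gives local density in all three cases at once. Topological reconstruction then suffices, because a homeomorphism between connected ordered spaces is monotone. That the first two actions are also T-rigid is remarked in \cite{BS}, and Lodha \cite{Lodha20} applies Rubin's theorem to actions on the line in a similar way.

Third, we prove Rubin's theorem by comparing two given actions, instead of building a space from the group. The closest proof we know is that of Belk, Elliott, and Matucci \cite{BEM}, which follows Rubin \cite{Rubin96}; see also \cite{KK21}. The double commutator, the pigeonhole argument with five points, and the use of somewhere dense orbits to locate points are Rubin's ideas, and we take them from \cite{BEM}. The direct comparison removes the ``algebraic disjointness'' relation and the ultrafilters used there. A reader content to quote Rubin's theorem may skip its proof.

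Finally, we show that item (3) holds without any faithfulness assumption (proposition \ref{prop:type}).

\section{Preliminaries}

\subsection{Forest-skein categories and groups}
Fix a non-empty set of colours. A \emph{tree} is a finite rooted planar binary tree with coloured interior vertices, and a \emph{caret} is a tree with two leaves. A \emph{forest} is a finite list $f_1\ot\cdots\ot f_n$ of trees, and $f\circ g$ is obtained by gluing the $i$th tree of $g$ to the $i$th leaf of $f$ for all $i$. An \emph{FS category} $\cF$ is obtained by identifying some pairs of trees with equally many leaves, compatibly with $\circ$ and $\ot$. From now on trees and forests are taken in $\cF$.

We number the leaves of $t$ from left to right, so that $\Leaf(t)=\{1,\dots,n\}$. We write $t\circ_i z$ for $t$ with the tree $z$ glued to its $i$th leaf, and say that $t\circ f$ is \emph{grown} from $t$. The category is \emph{Ore} if $t\circ f=t\circ f'$ implies $f=f'$ and any two trees can be grown to a common tree.

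In that case $G^V$ is the group of classes $[t,\pi,s]$, where $s,t$ are trees and $\pi:\Leaf(s)\to\Leaf(t)$ is a bijection, subject to
\begin{equation}\label{eq:grow}
[t,\pi,s]=[t\circ_{\pi(i)}z,\ \pi',\ s\circ_i z].
\end{equation}
Here $\pi'$ matches the leaves of the two copies of $z$ in order and agrees with $\pi$ on the other leaves. The product is given by $[t,\pi,s][s,\sigma,r]=[t,\pi\sigma,r]$. Restricting to cyclic shifts $\pi$ gives $G^T$. Restricting to $\pi=\mathrm{id}$ gives $G^F$, whose elements are written $[t,s]$.

\subsection{Rigid actions and reconstruction theorems}
Let $\Ga$ act by homeomorphisms on a non-empty Hausdorff space $Z$. The \emph{support} of $g\in\Ga$ is the open set of points that it moves, and $\Ga_U$ is the subgroup of elements supported in $U$. The action is \emph{locally dense} if $\ov{\Ga_U\cdot x}$ is a neighbourhood of $x$ whenever $U$ is open and $x\in U$. It is enough to check this for $U$ in a basis. An action on a totally (resp.~cyclically) ordered set is \emph{$n$-o-transitive} if it is transitive on increasing (resp.~cyclically increasing) $n$-tuples.

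\begin{definition}[rigid actions]\label{def:rigid}
An action $\Ga\act Z$ is \emph{T-rigid} if it is faithful and locally dense, and $Z$ is locally compact Hausdorff without isolated points.

Suppose that $Z$ carries a dense, Dedekind complete total order without endpoints (resp.~cyclic order), preserved by $\Ga$. The action is \emph{O-rigid} (resp.~\emph{C-rigid}) if it is T-rigid for the order topology and $2$-o-transitive (resp.~$3$-o-transitive) on a dense invariant subset.
\end{definition}

Transitivity will play no role in reconstruction. We include it so that our definition contains all the hypotheses under which an action is called O-rigid or C-rigid in \cite{BS}. (The bounded element required there is supplied by (a) below.)

Say that $g$ \emph{displaces} $W$ if $W$ is a non-empty open set with $gW\cap W=\varnothing$. For a T-rigid action and an open set $U$ we have three facts.
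\begin{enumerate}
\item[(a)] \emph{$U$ is exactly the set of points moved by $\Ga_U$.} This follows from local density, as no point is isolated.
\item[(b)] \emph{If $g$ moves a point of $U$, then it displaces some $W\subset U$. If $g$ displaces $W$, then it commutes with no non-trivial $h\in\Ga_W$.} Indeed, $ghg^{-1}$ is supported in $gW$.
\item[(c)] \emph{If $U\neq\varnothing$, then every term $D^n(\Ga_U)$ of the derived series is non-trivial.} The case $n=0$ follows from (a). Inductively, a non-trivial $g\in D^n(\Ga_U)$ displaces some $W\subset U$, and so does not centralise $D^n(\Ga_W)\subset D^n(\Ga_U)$.
\end{enumerate}
An open set is \emph{regular} if it is the interior of a closed set, or equivalently of its own closure. Regular open sets form a basis of any locally compact Hausdorff space. We put $[g,h]=ghg^{-1}h^{-1}$.

\begin{theorem}[Rubin]\label{theo:Rubin}
Given T-rigid actions of $\Ga$ on $Z$ and $Z'$, there is a unique equivariant homeomorphism $Z\to Z'$.
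\end{theorem}

\begin{proof}
Primed letters denote points and subsets of $Z'$.

\claim{Claim 1: If $U,\Omega\subset Z$ are disjoint open sets, then $D^3(\Ga_\Omega)$ fixes every $x'\in Z'$ moved by $\Ga_U$.}

The symmetric group on four letters has derived length $3$, so it suffices to show that $\Ga_\Omega\cdot x'$ has at most four points. If not, there are $c_1,\dots,c_5\in\Ga_\Omega$ and an open set $W'\ni x'$ such that the sets $c_iW'$ are pairwise disjoint. Shrinking $W'$, we may assume that some element of $\Ga_U$ displaces it.

Take a non-trivial $h\in\Ga_{W'}$. By (b) it does not centralise $\Ga_U$. Hence, acting on $Z$, it moves a point of $U$ and displaces some $W\subset U$. By (c) there are $a,b\in\Ga_W$ with $k:=[a,b]\neq1$. The element $hb^{-1}h^{-1}\in\Ga_{hW}$ commutes with $a$, so
\[
k=[a,[b,h]]=(ab)h(ab)^{-1}\cdot ah^{-1}a^{-1}\cdot h\cdot bh^{-1}b^{-1}.
\]
Thus the support of $k$ in $Z'$ is covered by the four sets $eW'$ with $e\in\{ab,a,1,b\}$. Let $y'$ be a point of this support. The $c_i$ centralise $\Ga_U$, which contains $a,b,k$, so every $c_i^{-1}y'$ is in the support too. Therefore $c_i^{-1}y'$ and $c_j^{-1}y'$ lie in the same $eW'$ for some $i\neq j$. Then $e^{-1}y'\in c_iW'\cap c_jW'$, a contradiction.

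\claim{Claim 2: For each regular open $U\subset Z$ there is a regular open $U'\subset Z'$ with $\Ga_U=\Ga_{U'}$.}

Put $\Omega=Z\setminus\ov U$ and let $U'$ be the interior of the fixed set of $D^3(\Ga_\Omega)$ in $Z'$. Supports are open, so Claim 1 gives $\Ga_U\subset\Ga_{U'}$. Conversely, any $g\in\Ga_{U'}$ centralises $D^3(\Ga_\Omega)$, so by (b) and (c) it moves no point of $\Omega$. Its support in $Z$ is then an open subset of $\ov U$, hence of $U$. This proves the claim.

\vspace{2mm}
From now on all open sets are regular. By (a) and symmetry, $U\leftrightarrow U'$ is a bijection between the regular open sets of $Z$ and of $Z'$. It preserves inclusion in both directions and satisfies $(gU)'=gU'$.

\claim{Claim 3: For each $x\in Z$ there is $x'\in Z'$ such that $x\in U\Leftrightarrow x'\in U'$ for all $U$.}

Consider the closed set
\[
K(x):=\bigcap_{U\ni x}\ov{U'}.
\]
Choose a non-empty open $W\subset\ov{\Ga\cdot x}$. Shrinking $W'$, and with it $W$, we may assume that $\ov{W'}$ is compact. Some translate of $W$ contains $x$, so one of the sets $\ov{U'}$ in the intersection is compact. These sets have the finite intersection property, so we can pick $x'\in K(x)$.

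Suppose that $x'\in U'$ but $x\notin U$. Then $\Ga_{U'}=\Ga_U$ fixes $x$ and therefore preserves $K(x)$. By local density at $x'$, the set $K(x)$ contains a non-empty open $\Omega'$. For every open $P\ni x$ we get $\Omega'\subset\ov{P'}$, hence $\Omega'\subset P'$, hence $\Omega\subset P$. So $\Omega=\{x\}$, which is impossible as $x$ is not isolated. Thus $x'\in U'$ implies $x\in U$. In particular $x\in K(x')$, where $K(x')$ is defined by exchanging $Z$ and $Z'$. The same argument now gives the converse implication.

\vspace{2mm}
Since $Z'$ is Hausdorff, the point $x'$ of Claim 3 is unique. So $x\mapsto x'$ is equivariant, and it is bijective by symmetry. It maps each $U$ onto $U'$, so it is a homeomorphism. By (a), any equivariant homeomorphism maps each $U$ onto $U'$, and hence equals this one.
\end{proof}

\begin{corollary}[reconstruction of orders]\label{cor:order}
Given O-rigid (resp.~C-rigid) actions of $\Ga$ on $Z$ and $Z'$, there is a unique equivariant bijection $Z\to Z'$ that preserves or reverses the order (resp.~cyclic order).
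\end{corollary}

\begin{proof}
Such a bijection is a homeomorphism, so the only candidate is the map $f$ of theorem \ref{theo:Rubin}. Intervals in a dense, Dedekind complete total order are connected, so $f$ is monotone by the intermediate value theorem. In the cyclic case, apply this to $Z\setminus\{z\}\to Z'\setminus\{f(z)\}$ for any $z\in Z$.
\end{proof}

\section{Rigid actions for forest-skein groups}

Let $\cF$ be an Ore FS category. Faithfulness is assumed only where stated.

\subsection{Canonical actions}

\subsubsection{The canonical space}
Sending the leaves of the $i$th tree of $f$ to $i$ defines a non-decreasing surjection $\Leaf(t\circ f)\to\Leaf(t)$. The canonical space is the inverse limit
\[
\fR^V=\fC:=\varprojlim_t\Leaf(t).
\]
It is compact Hausdorff, and it is totally ordered by putting $x<y$ when $x(t)<y(t)$ for some $t$. The canonical action of $g\in G^V$ is defined by $(gx)(t)=\pi(x(s))$ whenever $g=[t,\pi,s]$.

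The \emph{cones} $\Cone(t,i):=\{x:x(t)=i\}$ form a basis of clopen intervals, and they are non-empty by compactness. Gluing a tree to the $i$th leaf of $t$ subdivides $\Cone(t,i)$ and leaves the other cones of $t$ unchanged. In particular $\fC$ has no isolated point.

\begin{lemma}\label{lem:cones}
The element $g=[t,\pi,s]$ maps $\Cone(s,i)$ increasingly onto $\Cone(t,\pi(i))$. Suppose moreover that $s$ and $t$ are both grown from a tree $r$ without touching its $k$th leaf, and that this leaf has number $i$ in $s$ and $\pi(i)$ in $t$. Then $g$ is the identity on $\Cone(r,k)$.
\end{lemma}

\begin{proof}
Two distinct points of $\Cone(s,i)$ are separated by the cones of some $s\circ f$, hence by those of $s\circ_i z$, where $z$ is the $i$th tree of $f$. For every tree $z$, equation \eqref{eq:grow} shows that $g$ maps the pieces into which $z$ cuts $\Cone(s,i)$, in order, onto the pieces into which it cuts $\Cone(t,\pi(i))$. This proves the first statement. In the second, both families are the pieces into which $z$ cuts $\Cone(r,k)$. So $g$ preserves every piece, and therefore fixes every point.
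\end{proof}

\subsubsection{The line and the circle}\label{sec:line}
Open rays of $\fC$ are unions of cones. By compactness, $\fC$ has a minimum $o$ and a maximum $\omega$, and each cone has two endpoints. A \emph{jump} is a pair of consecutive points. By considering a tree that separates them, we see that the jumps are exactly the pairs
\[
\big(\max\Cone(t,i),\ \min\Cone(t,i+1)\big).
\]
As no point is isolated, the jumps are pairwise disjoint and avoid $o$ and $\omega$. Collapsing each jump to a point gives a densely ordered set $L$. In its order topology $L$ is a continuous image of $\fC$, so it is compact and hence Dedekind complete. We set
\[
\fR^F:=L\setminus\{o,\omega\}\quad\text{and}\quad\fR^T:=L/(o\sim\omega).
\]
Both spaces are locally compact Hausdorff without isolated points.

The cones of a tree with $n$ leaves divide $L$ into $n$ \emph{segments}, which meet at $n-1$ \emph{breakpoints}. Let $\fQ^*$ be the set of breakpoints of all trees. If $x<y$ in $L$, then a tree separating lifts of $x$ and $y$ has a breakpoint in $[x,y]$. As the order is dense, $\fQ^*$ is dense in $L$. So $\fR^F$ is the Dedekind completion of $\fQ^*$, and $\fR^T$ is that of the cyclically ordered set $\fQ:=\fQ^*\cup\{o\}$.

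By lemma \ref{lem:cones}, $G^F$ preserves the order of $\fC$ and $G^T$ preserves the associated cyclic order. So they induce order-preserving actions $G^F\act\fR^F$ and $G^T\act\fR^T$, which leave $\fQ^*$ and $\fQ$ invariant, respectively. \emph{These actions are faithful if the canonical action is.} Indeed, a non-trivial element then displaces a cone, and a point of that cone other than its endpoints is identified with nothing outside the cone.

\subsection{Rigid actions for FS groups}

\begin{proposition}[one commutator suffices]\label{prop:key}
Let $J\subset\fR^F$ be an open interval, bounded or not. Let $p_1<\dots<p_n$ and $q_1<\dots<q_n$ be breakpoints in $J$. Then some element of $D(G^0)$ supported in $J$ sends each $p_i$ to $q_i$.
\end{proposition}

\begin{proof}
Choose breakpoints $a<b<c$ in $J$ such that both chains lie in $(a,b)$. Put $p_0=q_0=a$ and $p_{n+1}=q_{n+1}=b$. Since $\cF$ is Ore, a single tree $r$ has all the $p_i$ and $q_i$ among its breakpoints. Let $m$ be its number of leaves.

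Gluing a caret cuts one segment in two. So, adding carets only between $a$ and $b$, we can grow $r$ to a tree $s$ with exactly $m$ segments in each $[p_i,p_{i+1}]$. Likewise we can grow $r$ to a tree $t$ with exactly $m$ segments in each $[q_i,q_{i+1}]$. By lemma \ref{lem:cones}, the element $g:=[t,s]$ lies in $G^0$, is supported in $(a,b)$, and sends each $p_i$ to $q_i$.

The same construction in $(a,c)$ gives $h\in G^0$, supported in $(a,c)$, with $hp_1=b$. For $1\leqslant i\leqslant n$ we have $hp_i\geqslant b$, so $g$ fixes $hp_i$. Hence
\[
gh^{-1}g^{-1}h\,p_i=gp_i=q_i.\qedhere
\]
\end{proof}

\begin{theorem}[rigidity]\label{theo:rigid}
Assume that the canonical action is faithful. Then $D(G^0)\act\fR^F$ is O-rigid, $D(G^T)\act\fR^T$ is C-rigid, and $D(G^V)\act\fR^V$ is T-rigid. The same holds for every larger subgroup of $G^F$, $G^T$, $G^V$, respectively.
\end{theorem}

\begin{proof}
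Only local density and transitivity remain to be checked, and both pass to larger groups.

\vspace{2mm}
\textit{The $F$-case.} Proposition \ref{prop:key} gives $n$-o-transitivity on $\fQ^*$ for all $n$. Let $J$ be an open interval, $x\in J$, and $W\subset J$ a non-empty open interval. Choose breakpoints $p_1<x<p_2$ in $J$ and $q_1<q_2$ in $W$. The element given by the proposition sends $x$ into $W$. So the orbit of $x$ under $D(G^0)_J$ is dense in $J$.

\vspace{2mm}
\textit{The $T$-case.} The \emph{rotations} $[t,\pi,t]\in G^T$ send $o$ to any prescribed breakpoint of $t$, and they normalise $D(G^T)\supset D(G^0)$. By conjugation, proposition \ref{prop:key} holds for $D(G^T)$ in every open arc $J$ that misses a point of $\fQ$. These arcs form a basis, so local density follows as above. Now take cyclically increasing $n$-tuples $(p_i)$ and $(q_i)$ in $\fQ$. First send $p_1$ to $q_1$, working in the complement of a third point of $\fQ$. Then match the remaining points in the arc $\fR^T\setminus\{q_1\}$. This gives $n$-o-transitivity for all $n$.

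\vspace{2mm}
\textit{The $V$-case.} Let $U\subset\fC$ be open, $x\in U$, and $W\subset U$ non-empty and open. As no point is isolated, a large enough tree $t$ has three distinct leaves $i,j,k$ whose cones lie in $U$, with $x\in\Cone(t,i)$ and $\Cone(t,j)\subset W$. A $3$-cycle is a commutator of transpositions, so $[t,(i\,j\,k),t]$ lies in $D(G^V)$. By lemma \ref{lem:cones} it is supported in $U$ and sends $x$ into $W$.
\end{proof}

\section{Invariants}\label{sec:invariants}

We now prove items (2) and (3) of Theorem \ref{main}.

\subsection{The rigid spaces}
Suppose that $\cF$ is countable. Then $\fQ^*$ is a countable dense order without endpoints, so by Cantor's theorem it is isomorphic to the rationals. Hence $\fR^F\simeq(0,1)$, $L\simeq[0,1]$, and $\fR^T$ is a circle. The space $\fC$ is non-empty and compact Hausdorff, has a countable basis of clopen sets, and has no isolated point. By Brouwer's theorem it is a Cantor space. This proves item (2).

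\subsection{The type}
For any $\cF$, the space $\fR^F$ is not compact, $\fR^T$ is compact and connected, and $\fR^V$ is compact and disconnected. So theorem \ref{theo:Rubin} shows that each of the groups in theorem \ref{theo:rigid} determines its type. This proves item (3) when $H^Y$ also has a faithful canonical action, which is the case covered by the argument of \cite{BS}.

We close with a complement that removes this restriction. Its first step is in the spirit of the computation of abelianisations in \cite[Theo.~5.1]{BS-III}.

\begin{proposition}[type without faithfulness]\label{prop:type}
Let $G^X$ and $H^Y$ be FS groups of arbitrary Ore FS categories $\cF$ and $\cH$. If $G^X\simeq H^Y$, then $X=Y$.
\end{proposition}

\begin{proof}
Otherwise we may assume that $Y$ precedes $X$ in the list $F,T,V$. Let $N$ be the normal subgroup of $G^X$ generated by its elements of the form $[t,\pi,t]$.

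\claim{Claim: The quotient $G^X/N$ is abelian.}

Modulo $N$ we have $[t,\pi,s]\equiv[t,s]$. Applying \eqref{eq:grow} to a rotation of a tree $r$ then gives $[r\circ_jz,r\circ_iz]\equiv1$ for all $i,j,z$. So subtrees may be moved from one leaf to another. Fix a caret $y$. After growing, we may assume that $t$ and $s$ both begin with $y$. Moving the right subtree of each onto a leaf of its left subtree gives trees $t_1,s_1$ with
\[
[t,s]\equiv[y\circ_1t_1,\ y\circ_1s_1]\equiv[y\circ_2t_1,\ y\circ_2s_1].
\]
Any two elements $[y\circ_1t_1,y\circ_1s_1]$ and $[y\circ_2t_2,y\circ_2s_2]$ commute, since their product in either order is $[y\circ(t_1\ot t_2),y\circ(s_1\ot s_2)]$. This proves the claim.

\vspace{2mm}
Through the isomorphism, $G^X$ acts on the space $\fR^Y$ of $\cH$, preserving its order or cyclic order. By proposition \ref{prop:key}, its derived subgroup acts non-trivially. We contradict the claim by showing that $N$ acts trivially.

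If $Y=F$, this holds because an order-preserving bijection of finite order is the identity. Otherwise $(X,Y)=(V,T)$. A finite group preserving a cyclic order acts on each orbit through a cyclic group, so its derived subgroup acts trivially. Gluing $y$ to every leaf of $t$ rewrites $[t,\pi,t]$ as $[u,\sigma,u]$ with $\sigma$ even. This element lies in the derived subgroup of the finite group of all $[u,\tau,u]$, so it acts trivially.
\end{proof}

\section*{Index of notations}
\begin{itemize}
\item $t\circ_iz$: the tree $t$ with $z$ glued to its $i$th leaf;
\item $G^F\subset G^T\subset G^V$: the FS groups of $\cF$;
\item $\fC=\fR^V$: the canonical space, with endpoints $o$ and $\omega$;
\item $G^0$: the elements of $G^F$ that are trivial near $o$ and $\omega$;
\item $L$: the space $\fC$ with its jumps collapsed;
\item $\fR^F$, $\fR^T$: the space $L$ with its endpoints removed, resp.~identified;
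\item $\fQ^*$: the set of breakpoints, and $\fQ=\fQ^*\cup\{o\}$;
\item $\Ga_U$: the elements of $\Ga$ supported in $U$;
\item $D^n(\Ga)$: the $n$th derived subgroup of $\Ga$.
\end{itemize}

\end{document}
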